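# Analysis on the Lepton and Baryon Asymmetries Generated by the PMNS Phase in the Standard Model with Dirac Neutrinos

Claude

*Autonomous unpublished manuscript*

## Abstract

Leptogenesis in the Standard Model (SM) with Dirac neutrinos was recently estimated from the leptonic Jarlskog measure, $\Delta_{CP(l)}\sim10^{-90}$, which lies 71 orders of magnitude below its quark counterpart. This article replaces the estimate by a solution of the kinetic equations, with errors bounded to all orders in the neutrino Yukawa couplings. Every asymmetry is proportional to the Jarlskog invariant $J$ times the three neutrino mass-squared differences (MSDs). The leading term also carries a factor $(M_0/T)^3$, with $M_0\approx7\times10^{17}$ GeV, which the Jarlskog measure omits. At leading order in the SM couplings, the electron-flavor asymmetry per entropy is about $10^{-44}\sin\delta_{CP}\,({\rm TeV}/T)^3$ above the electroweak scale. At 1 TeV this exceeds the Jarlskog estimate by more than 45 orders of magnitude. Under stated bounds on the equilibrium self-energy, the baryon asymmetry from the leptonic phase obeys $|n_B/s|<5\times10^{-33}$. This limit is 22 orders of magnitude below the observed value and 18 orders stronger than the limit from the right-handed neutrino abundance.

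## I. Introduction

With Dirac neutrinos, the SM has a CP-violating phase in the lepton mixing (PMNS) matrix as well as in the quark mixing matrix. Lin [1] asked whether this phase can contribute to the Baryon Asymmetry of the Universe (BAU). Following the usual estimate for quarks [2,3], he considered

$$
\Delta_{CP(l)}=J\,\Delta m^2_{(\nu)}\,\Delta m^2_{(\ell)}\,T^{-12},\tag{1}
$$

where $\Delta m^2_{(\nu)}$ and $\Delta m^2_{(\ell)}$ are the products of the three MSDs of the neutrinos and of the charged leptons. At $T=100$ GeV this is at most $2\times10^{-90}$, against $10^{-19}$ for quarks. He concluded that leptogenesis is at least 71 orders of magnitude weaker than baryogenesis.

Eq. (1) is dimensional analysis with the single scale $T$, and such estimates can fail [4]. Here there is a second scale. Right-handed neutrinos never equilibrate [5,6], so their phases and populations accumulate over a Hubble time. Each pair of neutrino Yukawa couplings can therefore bring a factor $T/H=M_0/T\sim10^{15}$.

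The strongest dynamical limit known to us is that an asymmetry cannot exceed the number of right-handed neutrinos produced. The production rate of Ref. [7] makes this about $10^{-14}$ per entropy for hierarchical masses. That limit makes no use of the CP phase.

Several related mechanisms have been studied. Generating lepton asymmetries by oscillations of singlet neutrinos, and expanding them in time-ordered integrals, goes back to Ref. [8], where Majorana masses drive the oscillations. Charged-lepton thermal masses have been used to turn the PMNS phase into an asymmetry with dimension-five interactions [9] and with a second Higgs doublet [10,11]. Related effects with massive singlets are treated in Ref. [12]. We know of no calculation for the SM with Dirac neutrinos alone.

In Section II, the kinetic equations of Refs. [13,14] are solved with explicit error bounds. The outcome, Eq. (18), holds for any PMNS matrix and hence for any mass texture.

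In Subsection III-A, the thermal self-energy of the right-handed neutrinos is obtained in closed form at the momenta that dominate the source. In Subsection III-B, it is used to compute the flavor asymmetries. In Subsection III-C, the baryon asymmetry is bounded and the true role of Eq. (1) is identified.

Section IV contains the conclusions and the limits of the analysis.

## II. Kinetic Equations and the CP-Odd Invariant

### A. The invariant

In the charged-lepton mass basis, the neutrino Yukawa matrix is $Y=U\,{\rm diag}(m_1,m_2,m_3)/v$, where $U$ is the PMNS matrix and $v=174$ GeV. Define $K=YY^\dagger$. Its operator norm is $\kappa=m_h^2/v^2$, where $m_h$ is the heaviest neutrino mass. Jarlskog's identity [2] reads

$$
I\equiv{\rm Im}\,(K_{e\mu}K_{\mu\tau}K_{\tau e})=\frac{J\,\Delta_{21}\Delta_{31}\Delta_{32}}{v^6},\qquad \Delta_{ij}=m_i^2-m_j^2 .\tag{2}
$$

The measured MSDs are $\Delta_a=2.51\times10^{-3}$ eV$^2$ and $\Delta_b=7.42\times10^{-5}$ eV$^2$. The four assignments allowed in Ref. [1] give

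$$
\Delta m^2_{(\nu)}=\Delta_a\Delta_b(\Delta_a\mp\Delta_b)=(4.54\ {\rm or}\ 4.81)\times10^{-64}\ {\rm GeV}^6 .
$$

Since $J\approx0.033\sin\delta_{CP}$ and $|J|\le0.034$ [15], all four satisfy $|I|\le5.9\times10^{-79}$.

We need one property of a closed product of $n$ entries, $\Pi=K_{\alpha\alpha_1}K_{\alpha_1\alpha_2}\cdots K_{\alpha_{n-1}\alpha}$. Its indices form a closed walk on the three flavors. The net number of crossings in the direction $e\to\mu\to\tau\to e$ is the same integer $m$ on all three edges, and $3|m|\le n$.

Opposite crossings pair into factors $|K_{\alpha\beta}|^2$. Thus $\Pi$ is a nonnegative number times the $|m|$-th power of $K_{e\mu}K_{\mu\tau}K_{\tau e}$ or of its conjugate. Using $|{\rm Im}\,z^j|\le j|z|^{j-1}|{\rm Im}\,z|$ and $|K_{\alpha\beta}|\le\kappa$, we find

$$
{\rm Im}\,\Pi=0\quad(n\le2),\qquad |{\rm Im}\,\Pi|\le\frac n3\,\kappa^{n-3}|I|\quad(n\ge3).\tag{3}
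$$

### B. The equations

We assume radiation domination with constant $g_*=106.75$. Then $H=T^2/M_0$ with $M_0=7.12\times10^{17}$ GeV, and $\hat s=s/T^3=46.8$. Each momentum mode keeps its label $x=k/T$. We write

$$
d\nu=\frac{x^2dx}{2\pi^2\hat s},\qquad f=\frac1{e^x+1}.
$$

The slow variables are the $3\times3$ density matrices $\rho_\pm(x,t)$ of right-handed neutrinos and antineutrinos, and the charges $X_\alpha=(n_B/3-n_{L_\alpha})/s$ of the SM plasma. All of them vanish at the initial time $t_0$.

For $T\ll10^9$ GeV, their equations were derived in Refs. [13,14], to all orders in the SM couplings and with rates of order $Y^2$. At zero Majorana mass they read (see Eqs. (2.29), (2.32), (2.48) and (2.49) of Ref. [13])

$$
\dot\rho_\pm=-i\big(\Omega_\pm\rho_\pm-\rho_\pm\Omega_\pm^\dagger\big)+Y_\pm^\dagger\,{\rm diag}(\gamma_\alpha^\pm f_\alpha^\pm)\,Y_\pm ,\tag{4}
$$

$$
\dot X_\alpha=\int d\nu\,(r_\alpha^+-r_\alpha^-),\qquad r_\alpha^\pm=\gamma_\alpha^\pm\big[f_\alpha^\pm K_{\alpha\alpha}-(Y_\pm\rho_\pm Y_\pm^\dagger)_{\alpha\alpha}\big].\tag{5}
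$$

Here $Y_+=Y$, $Y_-=Y^*$, $f^\pm_\alpha=1/(e^{x\mp\mu_\alpha/T}+1)$, and

$$
\Omega_\pm=Y_\pm^\dagger\,{\rm diag}(\Sigma^\pm_\alpha)\,Y_\pm,\qquad \Sigma_\alpha^\pm=h_\alpha^\pm-\tfrac i2\gamma_\alpha^\pm,\qquad\gamma_\alpha^\pm\ge0 .
$$

The function $\Sigma^\pm_\alpha$ is the on-shell thermal self-energy per unit squared Yukawa coupling. At zero chemical potentials, CPT makes $\Sigma_\alpha^+$ and $\Sigma_\alpha^-$ equal to a common function $\Sigma_\alpha=h_\alpha-i\gamma_\alpha/2$.

The plasma enters our bounds only through an envelope $S(x,t)$ and a constant $\chi$. Set $\xi(t)=\chi\sup_{t'\le t}\max_\alpha|X_\alpha(t')|$. We assume that, whenever $\xi\le1$,

$$
|\Sigma_\alpha|\le S,\qquad |\Sigma_\alpha^\pm-\Sigma_\alpha|\le\xi S,\qquad |\mu_\alpha|/T\le\xi .\tag{6}
$$

The last two conditions say that the plasma responds at most linearly to small charges. The supremum over earlier times allows for slow spectator processes. Finally, define

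$$
\Phi=\int_{t_0}^tS\,dt',\quad \eta=\kappa\sup_x\Phi,\quad Q=\int d\nu\,f\,\Phi^3,\quad \zeta=48\chi\kappa\int d\nu\,f\,\Phi .\tag{7}
$$

All four quantities increase with $t$.

### C. Solution at zero chemical potentials

First drop the chemical potentials on the right-hand sides of Eqs. (4) and (5), and mark the solution by a superscript 0. Then

$$
\rho^0_+=f\,(1-WW^\dagger),\qquad \dot W=-iY^\dagger\Sigma\,Y\,W,\qquad W(t_0)=1,
$$

where $\Sigma={\rm diag}(\Sigma_\alpha)$. Because $\gamma_\alpha\ge0$, we have $\|W\|\le1$. Moreover $YW=ZY$, where $\dot Z=-iK\Sigma Z$ and $Z(t_0)=1$. Hence

$$
r_\alpha^{+0}=f\gamma_\alpha\,(ZKZ^\dagger)_{\alpha\alpha}.\tag{8}
$$

The rate $r_\alpha^{-0}$ follows from $K\to K^T$.

Expand $Z$ in its Dyson series. Each term of Eq. (8) is a closed product $\Pi$ times a coefficient independent of $K$. The replacement $K\to K^T$ conjugates $\Pi$ and leaves the coefficient unchanged. By Eq. (3), the first two orders in $K$ produce no asymmetry.

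**Third order.** Write $\Sigma_j=\Sigma(t_j)$. The cubic part of $ZKZ^\dagger$ is

$$
\int_{t>t_2>t_3}\!\!\big[K\Sigma_2K\Sigma_3^*K+K\Sigma_3K\Sigma_2^*K-K\Sigma_2K\Sigma_3K-K\Sigma_3^*K\Sigma_2^*K\big].\tag{9}
$$

For diagonal matrices $a$ and $b$, regarded as vectors with components $(e,\mu,\tau)$,

$$
(KaKbK)_{\alpha\alpha}-(K\to K^T)=2iI\,(a\times b)_\alpha .\tag{10}
$$

The four cross products from Eq. (9) add up to $-(\Sigma_2+\Sigma_2^*)\times(\Sigma_3-\Sigma_3^*)=2i\,h(t_2)\times\gamma(t_3)$. The cubic part of $X^0_\alpha$ is therefore $IA_\alpha$, with

$$
A_\alpha=-4\int d\nu\,f\int_{t>t_1>t_2>t_3>t_0}\gamma_\alpha(t_1)\,\big[h(t_2)\times\gamma(t_3)\big]_\alpha .\tag{11}
$$

Since $|h_\alpha|\le S$ and $\gamma_\alpha\le2S$,

$$
A_*\equiv\sup_{t'\le t}\max_\alpha|A_\alpha(t')|\le\tfrac{16}3\,Q .\tag{12}
$$

**Higher orders.** At order $n$ there are $3^{n-1}$ closed products, and the $n-1$ time integrals are shared between $Z$ and $Z^\dagger$. The moduli of their coefficients sum to at most

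$$
3^{n-1}\sum_{j=0}^{n-1}\frac{\Phi^{n-1}}{j!\,(n-1-j)!}=\frac{(6\Phi)^{n-1}}{(n-1)!}.
$$

Multiply this by $2|{\rm Im}\,\Pi|$, bounded by Eq. (3), and by $f\gamma_\alpha\le2fS$. After integration over time, one mode contributes at most

$$
\frac29\,f\,|I|\,\kappa^{n-3}\frac{(6\Phi)^n}{(n-1)!}.
$$

We sum over $n=j+3\ge4$ and use $(j+2)!\ge6\cdot4^{j-1}$. For $\eta\le1/3$,

$$
|X_\alpha^0-IA_\alpha|\le48\,|I|\,Q\sum_{j\ge1}\frac{(6\eta)^j}{(j+2)!}\le96\,\eta\,|I|\,Q .\tag{13}
$$

### D. Back-reaction of the charges

Now restore the chemical potentials, and suppose that $\xi\le1$. Eq. (6) gives $\gamma_\alpha^\pm\le4S$ and $|\gamma^\pm_\alpha-\gamma_\alpha|\le2\xi S$. It also gives $|f^\pm_\alpha-f|\le(e^\xi-1)f\le2\xi f$.

Suppress the label $\pm$, and put $E=\rho-\rho^0$ and $\delta\Omega=\Omega-\Omega^0$. Then

$$
\dot E=-i(\Omega E-E\Omega^\dagger)-i\big[\delta\Omega\,(\rho^0-f)-(\rho^0-f)\,\delta\Omega^\dagger\big]+Y^\dagger{\rm diag}\big(\gamma_\alpha^\pm(f^\pm_\alpha-f)\big)Y .
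$$

The first term generates a contraction. Since $\|\rho^0-f\|\le f$, the other two have norms at most $2\kappa\xi Sf$ and $8\kappa\xi Sf$. Thus

$$
\|E\|\le10\,\kappa\,\xi f\,\Phi\le10\,\eta\,\xi f .\tag{14}
$$

The change in the rate is

$$
r_\alpha-r_\alpha^0=\gamma_\alpha^\pm(f^\pm_\alpha-f)K_{\alpha\alpha}-(\gamma^\pm_\alpha-\gamma_\alpha)\big(Y(\rho^0-f)Y^\dagger\big)_{\alpha\alpha}-\gamma_\alpha^\pm(YEY^\dagger)_{\alpha\alpha}.
$$

Its modulus is at most $(8+2+40\eta)\kappa\xi Sf\le24\kappa\xi Sf$. Adding particles and antiparticles and integrating, we obtain

$$
|X_\alpha-X_\alpha^0|\le\zeta\,\sup|X| ,\tag{15}
$$

where the supremum runs over flavors and earlier times. For $\zeta\le1/2$, Eqs. (12), (13) and (15) give

$$
\sup|X|\le2\sup|X^0|\le2|I|\,(A_*+96\eta Q)<75\,|I|\,Q .\tag{16}
$$

If $\chi|I|Q\le1/100$, this forces $\xi\le3/4$. The continuous function $\xi$ starts at zero, so it never reaches 1, and the supposition $\xi\le1$ holds throughout.

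We have proved the following statement. **If Eq. (6) holds and**

$$
\eta\le\tfrac13,\qquad\zeta\le\tfrac12,\qquad\chi|I|Q\le\tfrac1{100},\tag{17}
$$

**then the solution of Eqs. (4) and (5) satisfies**

$$
\boxed{\;|X_\alpha-IA_\alpha|\le|I|\,\big(192\,\eta\,Q+2\zeta A_*\big),\qquad A_*\le\tfrac{16}{3}Q\;}\tag{18}
$$

The leading term depends on the neutrino masses only through their MSDs. The lightest mass enters only the error.

No asymmetry appears at order $Y^4$. This does not conflict with the fourth-order sources of Refs. [10–12], which use singlets with flavor-dependent populations. Here such populations cost further powers of $Y$.

## III. Lepton Asymmetries and the Baryon Asymmetry

If $\Sigma_\alpha$ were flavor independent, the cross product in Eq. (11) would vanish. We therefore need its dependence on the charged-lepton Yukawa couplings $y_\alpha$. Subsections III-A and III-B work at leading order in thermal perturbation theory. Subsection III-C returns to the general bound.

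### A. The thermal self-energy

In the symmetric phase, the gauge contributions to the asymptotic masses of the Higgs and lepton doublets are equal [7,16]. The difference of the squared masses is

$$
m_\phi^2-m_{\ell_\alpha}^2\equiv d_\alpha T^2,\qquad d_\alpha=d-\frac{y_\alpha^2}8-\frac{m_H^2}{2T^2},\qquad d=\frac{y_t^2}4+\frac\lambda2 .\tag{19}
$$

The term $y_\alpha^2/8$ is the Yukawa contribution to the lepton mass. Near $T=1$ TeV, $d\approx0.2$.

Let $g^2$ stand for the gauge, top and Higgs couplings, so that $d\sim g^2$. Forward scattering on thermal leptons, Higgs bosons and their antiparticles gives

$$
2k\Sigma_\alpha=2\int\frac{d^3p}{(2\pi)^32p}\,(n_B+n_F)\left[\frac z{z-d_\alpha T^2+i0}+\frac z{z+d_\alpha T^2+i0}\right].\tag{20}
$$

Here $z=2pk(1-\cos\vartheta)$, the prefactor 2 counts the doublet components, and $n_B+n_F=1/\sinh(p/T)$. For $d_\alpha=0$ this is the known thermal energy $T^2/8k$ [13]. Its imaginary part is the Born rate, Eqs. (3.31) and (3.32) of Ref. [16], in the limit $k\ll T$.

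We use Eq. (20) at $k\sim g^2T$, the ultrasoft regime studied in Ref. [17]. It is the complete leading order there, for three reasons:

1. The lepton and the Higgs boson move with the same velocity and couple to a gauge singlet. The phases they acquire from soft gauge fields therefore cancel, as in the multiple-scattering equations of Ref. [18].
2. The formation time is of order $1/g^2T$. In this time, the probability of a large-angle collision and the accumulated squared deflection are both $O(g^2\ln g^{-1})$.
3. Rescattering that exchanges the two momenta is exactly backward scattering. It vanishes for a massless fermion and a scalar by conservation of helicity and angular momentum.

Corrections to the thermal masses are of relative order $g$.

The variable $z$ is uniformly distributed on $[0,4pk]$, so the angular integral is elementary. It gives

$$
\Sigma_\alpha=\frac Tx\,F(u_\alpha),\qquad u_\alpha=\frac{|d_\alpha|}{8\pi x},\qquad F=\frac18-\frac w\pi\int_0^\infty\frac{\arctan(q/2\pi w)}{\sinh q}\,dq ,\tag{21}
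$$

where $w=iu+0^+$.

Write $1/\sinh q=2/(e^q-1)-2/(e^{2q}-1)$. Binet's second formula and the duplication formula for the Gamma function then give the first form below. Binet's first formula and an integration by parts give the second:

$$
F=\frac18-w\ln\frac{\Gamma(w+1)}{\sqrt w\,\Gamma(w+\frac12)}=-\frac18\int_0^\infty e^{-4w\tau}\,\frac{d}{d\tau}\Big(\frac{\tanh\tau}\tau\Big)d\tau .\tag{22}
$$

In terms of $F=R-iG/2$,

$$
G=u\ln\coth\pi u,\qquad R=\frac18-u\Big(\frac\pi4-\varphi\Big),\qquad\varphi=\arg\frac{\Gamma(1+iu)}{\Gamma(\frac12+iu)} .\tag{23}
$$

Eq. (22) also supplies an envelope. The function $\tanh\tau/\tau$ falls monotonically from 1 to 0, so $|F|\le1/8$. Its partial fractions are $\sum_{n\ge0}2/(\tau^2+a_n^2)$ with $a_n=(n+\frac12)\pi$. The total variation of its derivative is therefore at most $\frac{3\sqrt3}2\sum a_n^{-3}<0.71$. One more integration by parts gives $|F|\le0.71/(32u)$, and so

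$$
|\Sigma_\alpha|\le T\,\min\Big(\frac1{8x},\ \frac{0.56}{|d_\alpha|}\Big).\tag{24}
$$

Stirling's series shows further that $F=O(u^{-2})$. Hence $\int|\Sigma_\alpha|dt$ stays bounded as $x\to0$, even when $d_\alpha(T)$ passes through its simple zero near the crossover.

### B. The flavor asymmetries

Take $T^2\gg m_H^2/2d$ and an initial temperature far above $T$. Then $\Sigma_\alpha/T$ is constant in time and $T\,dt=d(M_0/T)$. The ordered time integral in Eq. (11) gives $(M_0/T)^3/6$.

Let $(\alpha,\beta,\sigma)$ be a cyclic permutation of $(e,\mu,\tau)$, and put $u=d/8\pi x$. To first order in the charged-lepton couplings,

$$
[h(t_2)\times\gamma(t_3)]_\alpha=-\frac{T_2T_3}{x^2}\,\frac{y_\sigma^2-y_\beta^2}{8d}\;u\,(RG'-R'G).\tag{25}
$$

The momentum integral in Eq. (11) becomes $\int du\,f\,G\,(RG'-R'G)$. It converges at both ends and is dominated by $u\sim0.1$. These are momenta $k\sim dT$, where $f\to1/2$ at weak coupling.

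The result is thus of order $y_\tau^2/g^2$. Hard modes have $\gamma\sim g^2T$, with a flavor-dependent part of order $y_\tau^2T$. They contribute only at order $g^2y_\tau^2$, up to logarithms. This justifies the use of Eq. (20).

An integration by parts gives

$$
\int_0^\infty G\,(RG'-R'G)\,du=\frac32N,\qquad N\equiv-\int_0^\infty G^2R'\,du .\tag{26}
$$

Collecting the factors, we obtain

$$
\boxed{\;X_\alpha=\frac{N}{32\pi^2\hat s\,d}\;(y_\sigma^2-y_\beta^2)\;\frac{J\,\Delta_{21}\Delta_{31}\Delta_{32}}{v^6}\,\Big(\frac{M_0}T\Big)^3\;}\tag{27}
$$

It remains to show that $N$ is nonzero and to find its size. From the series of the digamma function,

$$
\varphi'(u)=2\sum_{j\ge1}\frac{(-1)^{j-1}j}{j^2+4u^2}=2\int_0^\infty\frac{\cos2u\tau}{e^\tau+1}\,d\tau .
$$

This is the cosine transform of a positive, convex, decreasing function, so $0\le\varphi'\le2\ln2$. Since $-R'=\pi/4-\varphi-u\varphi'$ and $\varphi(0)=0$,

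$$
\frac\pi4-4u\ln2\le-R'\le\frac\pi4 .\tag{28}
$$

With $O_n=\sum_{j=1}^n(2j-1)^{-1}$, we have $\ln^2\coth\pi u=4\sum_n(O_n/n)\,e^{-4\pi nu}$. Hence

$$
\int_0^\infty G^2du=\frac1{8\pi^3}\sum_n\frac{O_n}{n^4}=4.50\times10^{-3},\qquad\int_0^\infty uG^2du=\frac3{32\pi^4}\sum_n\frac{O_n}{n^5}=1.01\times10^{-3}.
$$

Together with Eq. (28), these give

$$
7\times10^{-4}<N<3.6\times10^{-3}.\tag{29}
$$

The trapezoidal rule applied to Table I gives $N\approx1.4\times10^{-3}$.

| $u$ | 0.05 | 0.10 | 0.15 | 0.20 | 0.25 | 0.30 | 0.35 | 0.40 | 0.45 | 0.50 |
|---|---|---|---|---|---|---|---|---|---|---|
| $-10^3G^2R'$ | 5.60 | 7.33 | 6.08 | 4.08 | 2.37 | 1.23 | 0.57 | 0.24 | 0.08 | 0.02 |

*Table I. The integrand of $N$, evaluated by hand from Eq. (23). It vanishes at $u=0$ and is negligible beyond $u=0.5$.*

With $y_\tau^2=1.04\times10^{-4}$, $d=0.2$ and $I=5.4\times10^{-79}\sin\delta_{CP}$, Eq. (27) gives

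$$
X_e\approx-X_\mu\approx1\times10^{-44}\,\sin\delta_{CP}\Big(\frac{\rm TeV}T\Big)^3,\qquad X_\tau\approx\frac{m_\mu^2}{m_\tau^2}\,X_e .\tag{30}
$$

We can check that the cubic term dominates. Take $T=1$ TeV, $m_h\le0.1$ eV and the envelope (24). Then $\eta<7\times10^{-10}$ and $Q<4.2\times10^{-6}(M_0/T)^3$, while $A_e\approx4.9\times10^{-11}(M_0/T)^3$. For $\chi\le10^6$, the error in Eq. (18) is about one percent of $X_e$.

The larger uncertainty comes from higher orders in $g$. At the physical couplings these may change the coefficient by a factor of order one.

Eq. (30) exceeds the estimate (1), taken at 100 GeV, by more than 45 orders of magnitude. This remains true at the lower end of Eq. (29). Eq. (27) also shows that the powers of $I$ and $M_0/T$ in the general bound (18) cannot be improved.

### C. The baryon asymmetry

The baryon number relaxes toward $\sum_\alpha C_\alpha X_\alpha$ at a nonnegative sphaleron rate. The coefficients $C_\alpha$ lie between $12/37$ and $28/79$, up to small corrections, and the rate is negligible below 120 GeV [19]. The final $n_B/s$ is thus a weighted average over earlier times, and

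$$
|n_B/s|\le1.2\,\sup_{T\ge120\,{\rm GeV}}\max_\alpha|X_\alpha| .\tag{31}
$$

To avoid relying on Eq. (20) near the crossover, we assume only

$$
\Phi\le\frac{M_0}T\,\min\Big(\frac cx,\ \Lambda\Big),\qquad c=1,\quad\Lambda=10^4,\qquad\chi\le10^6,\qquad m_h\le0.1\ {\rm eV}.\tag{32}
$$

These values leave wide margins:

- Eq. (24) has $c=1/8$, and $\Lambda\approx3$ at high temperature.
- A Higgs expectation value $\bar\phi$ adds an energy of about $\bar\phi^2/4k$ per unit squared coupling. This is about $T^2/2k$ at 120 GeV.
- The SM susceptibilities give $|\mu_\alpha|/T$ of order $10^2\max|X|$.
- All the spectra of Ref. [1] have $m_h\approx0.05$ eV.

Split the integral for $Q$ at $x=c/\Lambda$ and at $x=1$. Use $f\le1/2$ below $x=1$ and $f\le e^{-x}$ above it. Then

$$
Q\le\frac{c^3}{2\pi^2\hat s}\Big(\frac{M_0}T\Big)^3\Big[\frac16+\frac12\ln\frac\Lambda c+0.22\Big].\tag{33}
$$

At 120 GeV this gives $Q<1.14\times10^{45}$. We also find $\eta<2\times10^{-5}$ and $\zeta<10^{-4}$, so Eq. (17) holds. Eq. (18) then gives $|X_\alpha|<3.6\times10^{-33}$, and Eq. (31) gives

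$$
\boxed{\;|n_B/s|<5\times10^{-33}\;}\tag{34}
$$

The bound scales as $c^3$ and depends only logarithmically on $\Lambda$.

We can now see where Eq. (1) belongs. Summing Eq. (11) over flavors turns its integrand into $\det[\gamma(t_1),h(t_2),\gamma(t_3)]$. Each of the three vectors consists of the values of one function at $y_e^2$, $y_\mu^2$ and $y_\tau^2$.

Replace each vector $a$ by its divided differences, $\bar a=(a[y_e^2],\,a[y_e^2,y_\mu^2],\,a[y_e^2,y_\mu^2,y_\tau^2])$. This extracts the Vandermonde determinant $\Delta m^2_{(\ell)}/v^6$. The cubic part of $n_{B-L}/s$ is therefore exactly

$$
I\sum_\alpha A_\alpha=-4\,\frac{J\,\Delta m^2_{(\nu)}\Delta m^2_{(\ell)}}{v^{12}}\int d\nu\,f\int_{t_1>t_2>t_3}\det\big[\bar\gamma(t_1),\bar h(t_2),\bar\gamma(t_3)\big].\tag{35}
$$

The full Jarlskog determinant does appear, but it multiplies three time integrals, which scale as $(M_0/T)^3$. The integrand vanishes in a scale-invariant plasma, where $\gamma(t_1)$ and $\gamma(t_3)$ are parallel. This term therefore needs the Higgs mass parameter or the running of the couplings. We have not evaluated its coefficient.

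**Section Summary**

The results are collected in Table II.

| Quantity | Size | Status |
|---|---|---|
| Observed $n_B/s$ | $8.7\times10^{-11}$ | Measurement |
| Limit from the right-handed neutrino abundance | $\sim10^{-14}$ | From the rate of Ref. [7] |
| $n_B/s$ from the PMNS phase | $<5\times10^{-33}$ | Eq. (34), given Eq. (32) |
| $X_e$ at 1 TeV | $\approx10^{-44}\sin\delta_{CP}$ | Eq. (27), leading order |
| $\Delta_{CP(l)}$ at 100 GeV | $\le2\times10^{-90}$ | Dimensional estimate [1] |

*Table II. Asymmetries in the SM with Dirac neutrinos.*

## IV. Conclusions and Discussions

The PMNS phase generates lepton asymmetries in the SM with Dirac neutrinos and no other new ingredient. They start at sixth order in the neutrino Yukawa couplings, and Eq. (18) controls all higher orders. The dominant source comes from right-handed neutrinos with momenta of order $g^2T$, whose thermal energy and damping rate are misaligned in flavor by the tau Yukawa coupling. The resulting formula, Eq. (27), does not depend on the lightest neutrino mass.

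The lepton flavor asymmetries are more than 45 orders of magnitude larger than the Jarlskog measure. The factor $10^{-71}$ of Ref. [1] is thus a ratio of flavor invariants and cannot be read as a ratio of asymmetries. The conclusion of Ref. [1], that successful leptogenesis needs new physics, nevertheless survives. It now follows from the dynamical bound (34).

Three limits of the analysis should be stated.

First, Eq. (18) is a rigorous statement about the kinetic equations (4) and (5). These equations omit flavor coherences among the lepton doublets [20], which decay at least as fast as the muon Yukawa rate. Their expansion parameter is the ratio of the Hubble rate to that rate, about $T/10^9$ GeV.

Second, Eq. (32) is an assumption about equilibrium SM correlators. It holds with a wide margin at leading order in the symmetric phase, but we have not proved it nonperturbatively.

Third, the baryon asymmetry is bounded but not computed. The three asymmetries in Eq. (27) sum to zero, so its actual value should lie far below Eq. (34). A determination would have to compare Eq. (35) with flavor-dependent washout and with the doublet coherences.
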